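\documentclass[11pt]{amsart}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\title[Hardy--Littlewood constants in a linear range]
{The Exact Order of Hardy--Littlewood Constants in a Linear Range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $D_{m,p}$ be the optimal constant in the Hardy--Littlewood inequality for
complex $m$-homogeneous polynomials on $\ell_p$. The monomial $z_1\cdots z_m$
shows that $D_{m,p}\ge m^{m/p}$. We prove that this example has the correct
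order on an interval of exponents of length proportional to the degree: for an
absolute constant $C$,
\[
 m^{m/p}\le D_{m,p}\le C^{1-m/p}\,m^{m/p}\qquad(m\le p\le 6m/5).
\]
In particular, $D_{m,p}\sim m^{m/p}$ whenever $p/m\to1$. The same argument
shows that the real multilinear Hardy--Littlewood constants are uniformly
bounded for $m<p\le 6m/5$, where the classical estimates grow exponentially.
The proof uses a rescaling that depends on the point of evaluation as well as
on the coefficients.
\end{abstract}

\maketitle
\tableofcontents

\part{Introduction and proof mechanisms}

\section{Introduction}

In 1934 Hardy and Littlewood determined the summability of the coefficients of
a bounded bilinear form on $\ell_p$ spaces \cite{HL}. Their theorem was
extended to multilinear forms and homogeneous polynomials by Praciano-Pereira
\cite{PP} and by Dimant and Sevilla-Peris \cite{DS}. The case $p=\infty$ is
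the inequality of Bohnenblust and Hille \cite{BH}. The optimal exponents in
these inequalities are known, and the remaining problem is the dependence of
the constants on the degree. For $p=\infty$, Pellegrino and Teixeira recently
proved that the complex polynomial constants grow at most polynomially
\cite{PT1}.

This paper concerns the lower range $m\le p\le 2m$. For an $m$-homogeneous
polynomial $P(z)=\sum_{|\alpha|=m}a_\alpha z^\alpha$ on $\C^n$, put
\[
 \|P\|_p:=\sup_{\|z\|_p\le1}|P(z)|,\qquad
 |P|_q:=\|(a_\alpha)\|_{\ell_q},\qquad q:=\frac{p}{p-m},
\]
with $q=\infty$ when $p=m$. Let $D_{m,p}$ be the smallest number such that
\[
 |P|_q\le D_{m,p}\|P\|_p
\]
for all $n$ and all $P$. For $\K\in\{\R,\C\}$, let $C^{\K}_{m,p}$ be the
smallest number such that
\[
 \Big(\sum_{j_1,\dots,j_m}|T(e_{j_1},\dots,e_{j_m})|^q\Big)^{1/q}
 \le C^{\K}_{m,p}\|T\|
\]
for all $n$ and all $m$-linear forms $T:(\ell_p^n)^m\to\K$.

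The closest earlier work is that of Pellegrino and Teixeira \cite{PT2}. They
proved that $D_{m,m}=m$, that $D_{m,p}\sim m$ when $p-m\to0$, and that
$D_{m,p}=m^{1+o(1)}$ when $p-m=o((m/\log m)^{1/3})$. They also recorded the
lower bound $D_{m,p}\ge m^{m/p}$. Their upper bounds are exponential in $m$
once $p-m$ is a fixed multiple of $m$. Our first result shows that the lower
bound has the correct order on an interval of linear length.

\begin{main}\label{thm:A}
There is an absolute constant $C$ such that, for $m\ge2$ and
$m\le p\le6m/5$,
\[
 m^{m/p}\le D_{m,p}\le C^{1-m/p}\,m^{m/p}.
\]
\end{main}

For multilinear forms, Albuquerque, Ara\'ujo, Maia, Nogueira, Pellegrino and
Santos proved that $C^{\K}_{m,p}\le2^{(m-1)(p-m)/p}$ \cite{AAMNPS}. This is a
uniform bound when $p-m$ stays bounded, and an exponential one when $p-m$ is
proportional to $m$. Our proof also works for real forms, and it removes the
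factor $m-1$ from the exponent.

\begin{main}\label{thm:B}
There is an absolute constant $C$ such that, for $m\ge2$ and $m<p\le6m/5$,
\[
 1\le C^{\R}_{m,p}\le C^{1-m/p}.
\]
\end{main}

The factor $C^{1-m/p}$ tends to $1$ as $p/m\to1$. Theorem~\ref{thm:A}
therefore locates the exact scales at which the two asymptotic statements of
\cite{PT2} stop being true.

\begin{main}\label{thm:C}
Let $m\le p_m\le6m/5$. As $m\to\infty$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $p_m/m\to1$, then $D_{m,p_m}\sim m^{m/p_m}$.
\item $D_{m,p_m}\sim m$ if and only if $p_m-m=o(m/\log m)$.
\item $D_{m,p_m}=m^{1+o(1)}$ if and only if $p_m-m=o(m)$.
\end{enumerate}
\end{main}

The number $6/5$ comes from balancing two estimates and has not been
optimized, but the argument does not reach $p=2m$. We do not determine the
order of $D_{m,p}$ in the rest of the lower range, and we do not decide whether
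$D_{m,p}$ equals $m^{m/p}$ when $p/m$ is close to $1$.

\section{Proof mechanisms}

We begin with the coefficient weights and the derivative estimate of
\cite{PT2}. Normalize $|P|_q=1$ and put
\[
 \mu_\alpha:=|a_\alpha|^q,\qquad t_i:=\sum_\alpha\alpha_i\mu_\alpha.
\]
The ratio $t_i/\mu_\alpha$ measures how widely the variable $z_i$ of the
monomial $z^\alpha$ is shared with other monomials. In \cite{PT2} the
polynomial is tested on one polydisc, whose radii are proportional to
$t_i^{1/p}$.

\medskip
\noindent\textbf{Radii that depend on the point.}\par\smallskip
That polydisc does not suffice for Theorem~\ref{thm:A}. Let $m$ be much larger
than $N$, let $\omega=e^{2\pi i/N}$, and let $w_1,\dots,w_N$ be square-free
monomials of degree $m-N+1$ in disjoint groups of variables. Consider
\[
 P=\sum_{l=1}^N\phi_l(x,y)\,w_l,\qquad
 \phi_l(x,y):=\sum_{j=0}^{N-1}\omega^{lj}x^jy^{N-1-j}.
\]
This is an analytic version of the address function of Boolean analysis; see
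\cite{BSW} for the multilinear one. Here $|P|_q=N^{2/q}$, while
$\sum_l|\phi_l|=O(N\log N)$ on the torus. Hence $|P|=O(N^{1/q}\log N)$ on the
polydisc with radii $t_i^{1/p}$. If we first look at $(x,y)$ and then give all
the $\ell_p$ mass to the group with the largest $|\phi_l(x,y)|$, we obtain a
value of order $N$. The general proof has to find such groups and choose among
them.

\medskip
\noindent\textbf{Clusters.}\par\smallskip
A cluster is a family of monomials that are almost entirely supported on a
common set of $O(m)$ variables. In the example, the monomials of $\phi_lw_l$
form a cluster. Lemma~\ref{lem:cluster} says that $N$ coefficients of modulus
at least $1$ force an $L^1$ norm of nearly $\sqrt{N/k}$, where $k$ is the size
of the largest cluster among their monomials. Thus the derivative estimate
controls the widely shared monomials unless they can be grouped into large
clusters.

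\medskip
\noindent\textbf{Localization by Markov's inequality.}\par\smallskip
In general, changing the radii in favor of one cluster changes the values of
the others. We switch on each desired cluster independently with probability
$\sigma$ and contract all other variables by $e^{-\lambda/m}$. The derivative
of the resulting expectation at $\sigma=0$ sees the clusters one at a time.
The expectation is very close to a polynomial in $\sigma$ of degree
$O(\lambda)$, whatever the value of $m$. Markov's inequality then bounds the
derivative at a cost $O(\lambda^2)$. This is Lemma~\ref{lem:local}.

\medskip
\noindent\textbf{Proof architecture.}\par\smallskip
Lemmas~\ref{lem:cluster} and~\ref{lem:local} give
Proposition~\ref{prop:tail}, which shows that widely shared monomials carry
little weight. Among the other monomials, Lemma~\ref{lem:triangular} finds a
family that can be isolated by a projection of norm one. The two estimates are
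combined in Section~\ref{sec:proofs}.

\part{Clusters and localization}

\section{A common setting}\label{sec:setting}

We treat two cases together.
\begin{itemize}
\item In the \emph{complex case}, $\K=\C$, $\Omega=\T^n$, and a polynomial is
called admissible if it is $m$-homogeneous.
\item In the \emph{real case}, $\K=\R$, $\Omega=\{-1,1\}^n$, and the variables
are divided into $m$ blocks. A real polynomial is called admissible if each of
its monomials is a product of exactly one variable from each block.
\end{itemize}
Integrals and $L^s$ norms refer to the Haar probability measure on $\Omega$.
In both cases distinct admissible monomials are distinct characters of
$\Omega$. For a set $S$ of indices, write $\alpha(S):=\sum_{i\in S}\alpha_i$.

From now on $m<p\le6m/5$, and
\[
 \gamma:=\frac1q=1-\frac mp\in\Big(0,\frac16\Big],\qquad
 \langle z\rangle:=\frac1m\sum_{i=1}^n|z_i|^p\quad(z\in\K^n).
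\]
For an admissible $P$, set
\[
 M=M(P):=\sup\{|P(z)|:z\in\K^n,\ \langle z\rangle\le1\}.
\]
By homogeneity,
\begin{equation}\label{eq:growth}
 |P(z)|\le M\langle z\rangle^{1-\gamma}\qquad(z\in\K^n).
\end{equation}
We shall also use the derivative estimate
\begin{equation}\label{eq:derivative}
 \frac1m\sum_{i=1}^n|z_i\,\partial_iP(z)|\le2M\langle z\rangle^{1-\gamma}
 \qquad(z\in\K^n).
\end{equation}
In the complex case, \cite[Lemma~3.1]{PT2} states that
$\sum_i|\partial_iQ|\le\frac\pi2m\sup_{\T^n}|Q|$ on $\T^n$ for every
$m$-homogeneous $Q$. Apply it to $Q(w)=P(z_1w_1,\dots,z_nw_n)$ at
$w=(1,\dots,1)$. In the real case, the sum of $|z_i\partial_iP(z)|$ over one
block is the value of $P$ at a point obtained from $z$ by changing signs, so
\eqref{eq:derivative} follows from \eqref{eq:growth}.

Fix
\[
 \eps:=10^{-4},\qquad R:=(8/\eps)^{1/\eps}.
\]
The letters $c$ and $C$ denote positive absolute constants, which may change
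from line to line.

\section{Clusters and lower bounds in $L^1$}

A family $\mathcal C$ of multi-indices of degree $m$ is a \emph{cluster} if
there is a set $K$ of indices, called a \emph{core}, such that
\[
 |K|\le Rm,\qquad \alpha(K)\ge(1-\eps)m\quad(\alpha\in\mathcal C).
\]
Every subfamily of a cluster is a cluster.

The first lemma is standard. Its complex case is a form of the complex
convexity of $L^1$; compare \cite{DGT}.

\begin{lemma}\label{lem:split}
Let $F$ be admissible and let $j_1,\dots,j_r$ be distinct indices, all in one
block in the real case. Let $F_s$ be the sum of the terms of $F$ that contain
$z_{j_s}$ and none of $z_{j_1},\dots,z_{j_{s-1}}$. Then
\[
 \|F\|_{L^1}^2\ge\frac14\sum_{s=1}^r\|F_s\|_{L^1}^2.
\]
\end{lemma}

\begin{proof}
In the real case, apply Khintchine's inequality with constant $1/\sqrt2$
\cite{Szarek} in the given block, and then Minkowski's inequality in the other
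variables.

In the complex case, let $h$ be a polynomial in one variable with
$\|h\|_{L^1}=1$. By Riesz factorization \cite{Duren}, $h=h_1h_2$ with
$\|h_1\|_{H^2}=\|h_2\|_{H^2}=1$. Both $|h_1(0)|$ and $|h_2(0)|$ lie between
$|h(0)|$ and $1$. Since
$h-h(0)=(h_1-h_1(0))h_2+h_1(0)(h_2-h_2(0))$, we have
$\|h-h(0)\|_{L^1}\le2(1-|h(0)|^2)^{1/2}$. By homogeneity, every polynomial $h$
satisfies
\[
 \|h\|_{L^1}\ge\Big(|h(0)|^2+\frac14\|h-h(0)\|_{L^1}^2\Big)^{1/2}.
\]
Let $F^{(s)}$ be obtained from $F$ by setting $z_{j_1}=\dots=z_{j_s}=0$, so
that $F_s=F^{(s-1)}-F^{(s)}$. Apply the last inequality to $F^{(s-1)}$ in the
variable $z_{j_s}$ and integrate in the others. Minkowski's inequality gives
\[
 \|F^{(s-1)}\|_{L^1}^2\ge\|F^{(s)}\|_{L^1}^2+\frac14\|F_s\|_{L^1}^2.
\]
Summing over $s$ finishes the proof.
\end{proof}

The next induction splits a family along its rare variables. A related
branching argument for subsets of $\mathbb Z^n$ appears in \cite{PZ}.

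\begin{lemma}\label{lem:cluster}
Let $F$ be admissible, and let $\mathcal S$ be a set of $N\ge1$ multi-indices
whose coefficients in $F$ have modulus at least $1$. If every cluster contained
in $\mathcal S$ has at most $k$ elements, then
\[
 \|F\|_{L^1}^2\ge\frac{N^{1-\eps}}{2k}.
\]
\end{lemma}

\begin{proof}
We use strong induction on $N$. Let $K$ be the set of variables that occur in
more than $N/R$ members of $\mathcal S$, and call the other variables rare.
Each monomial contains at most $m$ variables, so $|K|\le Rm$.

Suppose first that at least $N/2$ members of $\mathcal S$ satisfy
$\alpha(K)\ge(1-\eps)m$. This is always so when $N=1$. These members form a
cluster, so $k\ge N/2$, and the assertion follows from $\|F\|_{L^1}\ge1$.

Otherwise, more than $N/2$ members have degree greater than $\eps m$ in the
rare variables. In the complex case, let $j_1,\dots,j_r$ list all the rare
variables. In the real case, averaging gives a block in which at least
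$\eps N/2$ members use a rare variable; let $j_1,\dots,j_r$ list the rare
variables of that block. Let $N_s$ be the number of members of $\mathcal S$
that occur in the polynomial $F_s$ of Lemma~\ref{lem:split}. In both cases,
\[
 N_s\le N/R,\qquad \sum_sN_s\ge\eps N/2.
\]
Lemma~\ref{lem:split} and the induction hypothesis yield
\[
 \|F\|_{L^1}^2\ge\frac14\sum_s\frac{N_s^{1-\eps}}{2k}
 \ge\frac1{8k}\Big(\frac RN\Big)^{\eps}\frac{\eps N}2
 =\frac{N^{1-\eps}}{2k}.\qedhere
\]
\end{proof}

\section{The localization estimate}

For $\lambda\ge1$ and a set $S$ of indices, define
\begin{equation}\label{eq:Q}
 Q_S(z):=\sum_{|\alpha|=m}\frac{\alpha(S)}m\,
 e^{-\lambda(1-\alpha(S)/m)}\,a_\alpha z^\alpha.
\end{equation}
This polynomial depends only on $P$, $\lambda$ and $S$. The next estimate is
pointwise, so it can be applied to a family of sets that is chosen after $z$.
The use of a one-parameter average followed by Markov's inequality goes back to
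Nisan and Szegedy \cite{NS}. The point here is that the effective degree is
$O(\lambda)$ rather than $m$.

We need two classical facts \cite{BE}. If a polynomial $h$ of degree at most
$N$ satisfies $|h|\le1$ on $[0,1]$, then
\begin{equation}\label{eq:classical}
 |h'(0)|\le2N^2,\qquad |h(\sigma)|\le11^N\quad(\sigma\in\C,\ |\sigma|\le2).
\end{equation}
The first is Markov's inequality. The second follows from Bernstein's bound
$|h(\sigma)|\le\max_\pm|y\pm\sqrt{y^2-1}|^N$, where $y=2\sigma-1$.

\begin{lemma}\label{lem:local}
Let $P$ be admissible, let $S_1,\dots,S_J$ be pairwise disjoint, and let $S$
be their union. For every $z\in\K^n$,
\[
 \sum_{l=1}^J|Q_{S_l}(z)|\le C\lambda^2M
 \Big(\langle z\mathbf 1_S\rangle^{1-\gamma}
 +e^{-\lambda}\langle z\rangle^{1-\gamma}\Big).
\]
\end{lemma}

\begin{proof}
We may assume that $\langle z\rangle=1$. Put $u:=e^{-\lambda/m}$ and
$\delta:=1-u\le\lambda/m$. Choose $\theta_l\in\K$ of modulus one with
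$\theta_lQ_{S_l}(z)=|Q_{S_l}(z)|$. For $r\in\K^J$, let $z^r$ have coordinates
$r_lz_i$ for $i\in S_l$ and $uz_i$ for $i\notin S$. Define the polynomial
\[
 \Phi(r):=\frac1m\sum_{l=1}^J\theta_l\,\frac{r_l-u}{\delta}
 \sum_{i\in S_l}z_i^r\,\partial_iP(z^r).
\]
Let $\xi_1,\dots,\xi_J$ be independent, equal to $1$ with probability $\sigma$
and to $0$ otherwise, and set
\[
 H(\sigma):=\E\,\Phi(u+\delta\xi_1,\dots,u+\delta\xi_J).
\]
Then $H$ is a polynomial in $\sigma$. The quantity under the expectation
vanishes if all the $\xi_l$ vanish. It equals $\theta_lQ_{S_l}(z)$ if $\xi_l$
is the only one that does not vanish. Hence
\begin{equation}\label{eq:Hprime}
 H'(0)=\sum_{l=1}^J|Q_{S_l}(z)|.
\end{equation}
For $r\in\{u,1\}^J$ we have
$\langle z^r\rangle\le\langle z\mathbf 1_S\rangle+u^p$. Since
$u^{p(1-\gamma)}=e^{-\lambda}$, estimate \eqref{eq:derivative} gives
\begin{equation}\label{eq:Hreal}
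 |H(\sigma)|\le2M\big(\langle z\mathbf 1_S\rangle^{1-\gamma}+e^{-\lambda}\big)
 \qquad(0\le\sigma\le1).
\end{equation}
We claim that
\begin{equation}\label{eq:Hdisc}
 |H(\sigma)|\le22Me^{10\lambda}\qquad(\sigma\in\C,\ |\sigma|\le2).
\end{equation}

\medskip
\noindent$\bullet$\ \textbf{The complex case.}
For $\zeta\in\T$ put $\kappa(\zeta):=\sum_{j\ge1}5^{-j}\bar\zeta^{\,j}$, so
that $|\kappa|\le1/4$. If $|\sigma|\le2$, then
$1+2\operatorname{Re}(\sigma\kappa)$ is a probability density on $\T$. For
every polynomial $h$ in one variable, expansion at $u$ gives
\[
 (1-\sigma)h(u)+\sigma h(1)
 =\int_\T h(u+5\delta\zeta)
 \big(1+2\operatorname{Re}(\sigma\kappa(\zeta))\big)\,d\zeta,
\]
with $d\zeta$ the Haar probability measure. Apply this identity in each
variable of $\Phi$. It shows that $H(\sigma)$ is an average of values $\Phi(r)$
with $|r_l-u|=5\delta$ for all $l$. At such points
$|r_l|\le1+4\delta\le e^{4\lambda/m}$. By \eqref{eq:derivative},
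$|\Phi(r)|\le10Me^{4\lambda}$.

\medskip
\noindent$\bullet$\ \textbf{The real case.}
Independently of $\xi$, let $V$ be a random set of blocks that contains each
block independently with probability $\delta$. In the blocks outside $V$, put
$w_i:=z_i$. In the blocks of $V$, put $w_i:=\xi_lz_i$ for $i\in S_l$ and
$w_i:=0$ for $i\notin S$. Given $\xi$, the blocks of $w$ are independent, and
the mean of $w$ is $z^r$ with $r_l=u+\delta\xi_l$. By multilinearity,
$H=\E_VH_V$, where
\[
 H_V(\sigma):=\E_\xi\,\frac1m\sum_{l=1}^J\theta_l\xi_l
 \sum_{i\in S_l}w_i\,\partial_iP(w).
\]
The expression under this expectation has degree at most $|V|+1$ in $\xi$, and
it is bounded by $2M$. Thus $H_V$ has degree at most $|V|+1$ and is bounded by
$2M$ on $[0,1]$. For $|\sigma|\le2$, \eqref{eq:classical} gives
\[
 |H(\sigma)|\le22M\,\E\,11^{|V|}=22M(1+10\delta)^m\le22Me^{10\lambda}.
\]

\medskip
\noindent$\bullet$\ \textbf{Truncation.}
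By \eqref{eq:Hdisc}, the $j$th Taylor coefficient of $H$ has modulus at most
$22Me^{10\lambda}2^{-j}$. Let $N:=\lceil16\lambda\rceil$. Since
$16\log2>11$, the Taylor polynomial of degree $N$ differs from $H$ by at most
$22Me^{-\lambda}$ on $[0,1]$. Apply Markov's inequality to this polynomial and
use \eqref{eq:Hreal}:
\[
 |H'(0)|\le2N^2M\big(2\langle z\mathbf 1_S\rangle^{1-\gamma}
 +24e^{-\lambda}\big).
\]
Together with \eqref{eq:Hprime}, this proves the lemma.
\end{proof}

\part{Coefficient weights and the main theorems}

\section{The distribution of the sharing ratios}

Fix an admissible $P$ with $|P|_q=1$, and consider only the multi-indices with
$a_\alpha\ne0$. Put
\[
 \mu_\alpha:=|a_\alpha|^q,\qquad
 \mu(\Lambda):=\sum_{\alpha\in\Lambda}\mu_\alpha,\qquad
 t_i:=\sum_\alpha\alpha_i\mu_\alpha.
\]
Then $\sum_it_i=m$ and $t_i\ge\alpha_i\mu_\alpha$. The \emph{sharing ratio}
$\Gamma_\alpha$ is the least number $\Gamma$ for which
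\[
 \alpha\big(\{i:t_i\le\Gamma\mu_\alpha\}\big)\ge\frac{3m}5.
\]
Note that $\Gamma_\alpha\ge1$.

For $\tau\in[0,\infty)^n$, write $\tau^{1/p}x:=(\tau_i^{1/p}x_i)_i$. The
coefficient of $x^\alpha$ in $P(\tau^{1/p}x)$ has modulus
\begin{equation}\label{eq:rescaled}
 \mu_\alpha\prod_{i:\alpha_i>0}
 \Big(\frac{\tau_i}{\mu_\alpha}\Big)^{(1-\gamma)\alpha_i/m}.
\end{equation}

\subsection{Large sharing ratios}

\begin{proposition}\label{prop:tail}
For every $\Gamma\ge2$,
\[
 \mu\big(\{\alpha:\Gamma/2\le\Gamma_\alpha<\Gamma\}\big)
 \le CM\,\Gamma^{-1/100}.
\]
\end{proposition}

Let $\Lambda$ be the set in the statement, and put
$k:=\lceil\Gamma^{5/8}\rceil$. Call a cluster \emph{balanced} if all its
weights $\mu_\alpha$ lie in one dyadic interval $(2^{j-1},2^j]$. Choose a
maximal family of pairwise disjoint balanced clusters
$\mathcal C_l\subset\Lambda$, each with exactly $k$ elements. Let $\Lambda''$
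be their union and $\Lambda':=\Lambda\setminus\Lambda''$. By maximality, every
balanced cluster in $\Lambda'$ has fewer than $k$ elements.

Proposition~\ref{prop:tail} is the sum of the next two lemmas.

\begin{lemma}\label{lem:free}
One has $\mu(\Lambda')\le CM\,\Gamma^{-1/100}$.
\end{lemma}

\begin{proof}
For $\alpha\in\Lambda'$, define
\[
 L_\alpha:=\{i:\alpha_i>0,\ t_i\le\Gamma_\alpha\mu_\alpha\},\qquad
 \Delta_\alpha:=\prod_{i:\alpha_i>0}
 \min\Big\{\frac{t_i}{\mu_\alpha},\Gamma_\alpha\Big\}^{\alpha_i/m}.
\]
Thus $1\le\Delta_\alpha\le\Gamma$. We first show that
\begin{equation}\label{eq:amgm}
 \Delta_\alpha^{5/6}\sum_{i\in L_\alpha}\frac{\alpha_i}m
 \Big(\frac{\mu_\alpha}{t_i}\Big)^{1/2}\ge\frac35\,\Gamma_\alpha^{1/3}.
\end{equation}
By the minimality of $\Gamma_\alpha$, there are numbers
$0\le v_i\le\alpha_i/m$, $i\in L_\alpha$, with sum $3/5$, such that
$v_i=\alpha_i/m$ whenever $t_i<\Gamma_\alpha\mu_\alpha$. Put
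$G:=\prod_{i\in L_\alpha}(t_i/\mu_\alpha)^{v_i}$. Then
$\Delta_\alpha=G\,\Gamma_\alpha^{2/5}$, and the arithmetic--geometric mean
inequality gives
\[
 \sum_{i\in L_\alpha}v_i(\mu_\alpha/t_i)^{1/2}\ge\tfrac35\,G^{-5/6}.
\]
This proves \eqref{eq:amgm}.

Let $f_i(x):=x_i\,\partial_{x_i}\big[P(t^{1/p}x)\big]$. This polynomial is
admissible, and \eqref{eq:derivative} gives
\begin{equation}\label{eq:sumfi}
 \sum_i\|f_i\|_{L^1}\le2mM.
\end{equation}
Fix $i$, and consider the $\alpha\in\Lambda'$ with $i\in L_\alpha$. By
\eqref{eq:rescaled} and $1-\gamma\ge5/6$, the coefficient of $x^\alpha$ in
$f_i$ has modulus at least
\[
 \beta_\alpha:=\alpha_i\mu_\alpha\Delta_\alpha^{5/6}.
\]
Moreover, $t_i/\Gamma\le\mu_\alpha\le t_i$ and
$t_i/\Gamma\le\beta_\alpha\le\Gamma t_i$. We can therefore divide these
multi-indices into at most $C\log^2\Gamma$ classes, on each of which
$\mu_\alpha$ and $\beta_\alpha$ stay in fixed dyadic intervals.

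Let $\mathcal S$ be one such class, with $N\ge1$ elements. Every cluster in
$\mathcal S$ is balanced, so it has fewer than $k$ elements. Also
$N\le2t_i/\mu_\alpha\le2\Gamma$ for every $\alpha\in\mathcal S$.
Lemma~\ref{lem:cluster} gives
\[
 \|f_i\|_{L^1}\ge\frac{N^{(1-\eps)/2}}{\sqrt{2k}}
 \min_{\alpha\in\mathcal S}\beta_\alpha
 \ge\frac{c}{\sqrt k\,\Gamma^{\eps/2}}
 \sum_{\alpha\in\mathcal S}\beta_\alpha
 \Big(\frac{\mu_\alpha}{t_i}\Big)^{1/2}.
\]
Sum over the classes and over $i$. By \eqref{eq:sumfi} and \eqref{eq:amgm},
\[
 mM\log^2\Gamma\ge\frac{c}{\sqrt k\,\Gamma^{\eps/2}}\;
 m\,\Gamma^{1/3}\mu(\Lambda').
\]
Since $\sqrt k\le2\Gamma^{5/16}$, it follows that
\[
 \mu(\Lambda')\le CM\,\Gamma^{-1/48+\eps/2}\log^2\Gamma
 \le CM\,\Gamma^{-1/100}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:clustered}
One has $\mu(\Lambda'')\le CM\,\Gamma^{-1/100}$.
\end{lemma}

\begin{proof}
Let $K_l$ be a core of $\mathcal C_l$, and let $(\eta_l/2,\eta_l]$ be the
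dyadic interval that contains its weights.

\medskip
\noindent$\bullet$\ \textbf{Making the cores disjoint.}
Define
\[
 A_l:=\{i:t_i\le\Gamma\eta_l\},\qquad
 B_l:=\Big\{i\in A_l\cap K_l:
 \sum_{\alpha\in\mathcal C_l}\alpha_i\ge\frac{\eps k}R\Big\}.
\]
Every $\alpha\in\mathcal C_l$ satisfies $\alpha(A_l)\ge3m/5$. The variables
outside $K_l$ contribute at most $\eps m$ to $\alpha(A_l\setminus B_l)$. Those
inside $K_l$ contribute at most $|K_l|\eps/R\le\eps m$ on average over
$\mathcal C_l$. Hence
\begin{equation}\label{eq:AB}
 \frac1k\sum_{\alpha\in\mathcal C_l}\alpha(A_l\setminus B_l)\le2\eps m.
\end{equation}
Put $D:=2R\Gamma/(\eps k)\ge1$. If $i\in B_l$, the members of $\mathcal C_l$
contribute at least $\eps k\eta_l/(2R)\ge t_i/D$ to $t_i$. The clusters are
disjoint, so each index lies in at most $D$ of the sets $B_l$.

Select each $l$ independently with probability $\eps/D$. For a selected $l$,
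let $S_l$ consist of the elements of $B_l$ that lie in no other selected
$B_{l'}$. These sets are pairwise disjoint. Given that $l$ is selected, each
element of $B_l$ is lost with probability at most $\eps$. By \eqref{eq:AB},
the average of $\alpha(A_l\setminus S_l)$ over $\mathcal C_l$ then has
expectation at most $3\eps m$. With conditional probability at least $1/2$
this average is at most $6\eps m$, and in that event the family
\[
 \mathcal C_l':=\{\alpha\in\mathcal C_l:\alpha(A_l\setminus S_l)\le12\eps m\}
\]
has at least $k/2$ elements. Let $\mathcal J$ be the set of selected $l$ with
$|\mathcal C_l'|\ge k/2$. We can fix an outcome for which
\begin{equation}\label{eq:W}
 W:=\Gamma\sum_{l\in\mathcal J}\eta_l
 \ge\frac{\eps\Gamma}{2D}\sum_l\eta_l
 =\frac{\eps^2}{4R}\sum_lk\eta_l\ge c\,\mu(\Lambda'').
\end{equation}

\medskip
\noindent$\bullet$\ \textbf{A lower bound from the coefficients.}
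Put $\tau_i:=\Gamma\eta_l$ if $i\in S_l$ with $l\in\mathcal J$, and
$\tau_i:=t_i$ otherwise. Then $\tau_i\ge t_i$ for every $i$, and
\begin{equation}\label{eq:budget}
 \frac1m\sum_{i\in S_l}\tau_i\le R\Gamma\eta_l\quad(l\in\mathcal J),\qquad
 \frac1m\sum_i\tau_i\le1+RW.
\end{equation}
Take $\lambda:=1+\frac12\log k$ in \eqref{eq:Q}. For $l\in\mathcal J$ and
$x\in\Omega$, set
\[
 Y_l(x):=Q_{S_l}(\tau^{1/p}x),\qquad
 g_l(x):=\frac1{\sqrt k}\sum_{\alpha\in\mathcal C_l'}
 \frac{a_\alpha}{|a_\alpha|}\,x^\alpha.
\]
Thus $\|g_l\|_{L^2}\le1$ and $|g_l|\le\sqrt k$.

Let $\alpha\in\mathcal C_l'$. Then
$\alpha(S_l)\ge(3/5-12\eps)m\ge m/2$. Every variable of $\alpha$ satisfies
$\tau_i\ge\mu_\alpha$, and those outside $A_l\setminus S_l$ satisfy
$\tau_i\ge\Gamma\mu_\alpha$. By \eqref{eq:Q} and \eqref{eq:rescaled}, the
coefficient of $x^\alpha$ in $Y_l$ is a positive multiple of $a_\alpha$ of
modulus at least
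\[
 \tfrac12\,e^{-\lambda(2/5+12\eps)}\,\mu_\alpha\,\Gamma^{5/6-12\eps}.
\]
Since $e^\lambda=e\sqrt k$ and $k\ge\Gamma^{5/8}$, orthogonality gives
\begin{equation}\label{eq:lower}
 \sum_{l\in\mathcal J}\int_\Omega Y_l\overline{g_l}
 \ge c\,W\,k^{3/10-6\eps}\,\Gamma^{-1/6-12\eps}
 \ge c\,W\,\Gamma^{1/48-16\eps}.
\end{equation}

\medskip
\noindent$\bullet$\ \textbf{An upper bound from localization.}
For $x\in\Omega$ and $y>0$, put
\[
 \mathcal J(x,y):=\{l\in\mathcal J:|g_l(x)|>y\},\qquad
 W(x,y):=\Gamma\sum_{l\in\mathcal J(x,y)}\eta_l.
\]
Apply Lemma~\ref{lem:local} at the point $\tau^{1/p}x$ to the sets $S_l$ with
$l\in\mathcal J(x,y)$. By \eqref{eq:budget},
\[
 \sum_{l\in\mathcal J(x,y)}|Y_l(x)|
 \le C\lambda^2M\big(W(x,y)^{1-\gamma}+e^{-\lambda}(1+W)\big).
\]
Chebyshev's inequality gives $\int_\Omega W(x,y)\,dx\le W\min\{1,y^{-2}\}$.
By concavity and $1-\gamma\ge5/6$,
\[
 \int_\Omega W(x,y)^{1-\gamma}\,dx\le(1+W)\min\{1,y^{-5/3}\}.
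\]
Consequently,
\begin{align*}
 \sum_{l\in\mathcal J}\int_\Omega|Y_l||g_l|
 &=\int_0^{\sqrt k}\!\int_\Omega\sum_{l\in\mathcal J(x,y)}|Y_l(x)|\,dx\,dy\\
 &\le C\lambda^2M(1+W)\Big(\frac52+\sqrt k\,e^{-\lambda}\Big)
 \le CM(1+W)\log^2\Gamma.
\end{align*}
Comparison with \eqref{eq:lower} yields
\[
 \min\{1,W\}\le CM\,\Gamma^{-1/48+16\eps}\log^2\Gamma\le CM\,\Gamma^{-1/100}.
\]
Since $\mu(\Lambda'')\le1$, \eqref{eq:W} shows that
$\mu(\Lambda'')\le C\min\{1,W\}$, and the lemma follows.
\end{proof}

\subsection{Bounded sharing ratios}

Proposition~\ref{prop:tail} already implies that $M\ge c$. To obtain the
factor $C^{1-m/p}$, we need an estimate in which $M$ appears to the power $q$
with no constant raised to that power.

\begin{lemma}\label{lem:triangular}
For every $\Gamma\ge1$,
\[
 \mu\big(\{\alpha:\Gamma_\alpha\le\Gamma\}\big)\le48\,\Gamma M^q.
\]
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the set in the statement, which we may assume nonempty.
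For $\alpha\in\mathcal E$, put
\[
 B_\alpha:=\{i:\alpha_i>0,\ t_i\le\Gamma\mu_\alpha\}.
\]
Then $\alpha(B_\alpha)\ge3m/5$, and each index lies in at most $\Gamma$ of
these sets. Select each $\alpha\in\mathcal E$ independently with probability
$1/(24\Gamma)$. For a selected $\alpha$, let $S_\alpha$ consist of the elements
of $B_\alpha$ that lie in no other selected $B_{\alpha'}$. Given that $\alpha$
is selected, $\alpha(B_\alpha\setminus S_\alpha)$ has expectation at most
$m/24$. With conditional probability at least $1/2$ it is at most $m/12$, and
then $\alpha(S_\alpha)>m/2$.

For a suitable outcome we thus obtain selected multi-indices
$\alpha^1,\dots,\alpha^J$ and disjoint sets $S_l:=S_{\alpha^l}$ such that
\[
 \alpha^l(S_l)>\frac m2,\qquad
 W:=\sum_{l=1}^J\mu_{\alpha^l}\ge\frac{\mu(\mathcal E)}{48\Gamma}.
\]
Order them so that $\mu_{\alpha^1}\ge\dots\ge\mu_{\alpha^J}$. Then
\begin{equation}\label{eq:triangular}
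 \alpha^h(S_l)=0\qquad(h<l).
\end{equation}
Indeed, an index $i\in S_l$ with $\alpha_i^h>0$ would satisfy
$t_i\le\Gamma\mu_{\alpha^l}\le\Gamma\mu_{\alpha^h}$. It would then belong to
$B_{\alpha^h}$, contrary to the definition of $S_l$.

Let $\Omega_0:=\{x\in\Omega:x^{\alpha^l}=1\text{ for all }l\}$. We claim that
the only admissible monomials identically equal to $1$ on this subgroup are
the $x^{\alpha^l}$. Let $x^\alpha$ be such a monomial. By duality,
$\alpha=\sum_ln_l\alpha^l$. In the complex case $n_l\in\mathbb Z$; in the real
case $n_l\in\{0,1\}$ and the identity holds modulo $2$. Let $l$ be the largest
index with $n_l\ne0$. By \eqref{eq:triangular}, $\alpha=n_l\alpha^l$ on $S_l$,
and $0\le\alpha(S_l)\le m$ forces $n_l=1$. Suppose there is another index with
nonzero coefficient, and let $h<l$ be the largest one. Then
\[
 \alpha=\alpha^l+n_h\alpha^h\quad\text{on }S_h.
\]
In the complex case, $\alpha(S_h)$ and $\alpha^l(S_h)$ both lie in $[0,m/2)$,
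whereas $|n_h|\alpha^h(S_h)>m/2$. This is impossible. In the real case, there
is a block in which the variable of $\alpha^l$ lies in $S_l$ and the variable
of $\alpha^h$ lies in $S_h$. Both variables then occur in $\alpha$, which is
again impossible. The claim follows.

Put $\tau:=\sum_l\mu_{\alpha^l}\alpha^l$, so that $\sum_i\tau_i=mW$. Let $b_l$
be the coefficient of $x^{\alpha^l}$ in $P(\tau^{1/p}x)$. By
\eqref{eq:rescaled}, $|b_l|\ge\mu_{\alpha^l}$. Average $P(\tau^{1/p}x)$ over
translations by $\Omega_0$. The claim and \eqref{eq:growth} give
\[
 \Big|\sum_{l=1}^Jb_lx^{\alpha^l}\Big|\le MW^{1-\gamma}\qquad(x\in\Omega).
\]
By \eqref{eq:triangular}, we can adjust one variable in each of
$S_1,\dots,S_J$, in this order, so that every term of the sum is positive.
Hence $W\le MW^{1-\gamma}$, that is, $W\le M^q$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proposition}\label{prop:main}
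There is an absolute constant $C$ such that, for $m<p\le6m/5$, every
admissible polynomial satisfies
\[
 |P|_q\le C^{1/q}M(P).
\]
\end{proposition}

\begin{proof}
Normalize $|P|_q=1$. If $M\ge1$, there is nothing to prove. If $M<1$, sum
Proposition~\ref{prop:tail} over dyadic values of $\Gamma$. This gives an
absolute constant $\Gamma_0$ such that
$\mu(\{\alpha:\Gamma_\alpha>\Gamma_0\})\le1/2$. Lemma~\ref{lem:triangular}
then gives $M^q\ge1/(96\Gamma_0)$.
\end{proof}

\subsection{Proof of Theorem A}

The case $p=m$ is the identity $D_{m,m}=m$ of \cite[Theorem~C(i)]{PT2}. Let
$m<p\le6m/5$. Homogeneity gives $M(P)=m^{m/p}\|P\|_p$, so the upper bound is
Proposition~\ref{prop:main}. For the lower bound, take $P(z)=z_1\cdots z_m$.
Then $|P|_q=1$, and $\|P\|_p=m^{-m/p}$ by the arithmetic--geometric mean
inequality. \qed

\subsection{Proof of Theorem B}

Regard a real $m$-linear form $T$ as an admissible polynomial $P$ in the
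blocks $z^{(1)},\dots,z^{(m)}$. The two objects have the same coefficients,
and
\[
 |P(z)|\le\|T\|\prod_{j=1}^m\|z^{(j)}\|_p\le\|T\|\,\langle z\rangle^{m/p}.
\]
Thus $M(P)\le\|T\|$, and Proposition~\ref{prop:main} gives the upper bound.
A form with a single nonzero coefficient gives the lower bound. \qed

\subsection{Proof of Theorem C}

Put $\gamma_m:=(p_m-m)/p_m$. Theorem~\ref{thm:A} says that
\[
 D_{m,p_m}=m^{m/p_m}e^{O(\gamma_m)}
 =m\exp\big(-\gamma_m(\log m+O(1))\big).
\]
The first expression proves (i). By the second, $D_{m,p_m}\sim m$ exactly when
$\gamma_m\log m\to0$, and $D_{m,p_m}=m^{1+o(1)}$ exactly when $\gamma_m\to0$.
Since $m\le p_m\le6m/5$, these are the conditions in (ii) and (iii). \qed

\end{document}
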